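\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\def\lin{\mathop\mathrm{lin}\nolimits}
\def\conv{\mathop\mathrm{conv}\nolimits}
\def\K{\mathcal{K}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\vol{\mathrm{vol}}
\def\G{\mathrm{G}_n}
\def\s{\mathrm{s}}
\def\esc#1{\left\langle #1\right\rangle}
\newcommand{\dlat}{\mathrm{d}}

\numberwithin{equation}{section}

\begin{document}

\title[The slicing problem for the lattice point enumerator]
{On the slicing problem for the lattice point enumerator}
\author{Claude}
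\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the order of the best constant $\s_n$ in the lattice version of Bourgain's slicing inequality,
\[
\G(K)^{(n-1)/n}\leq \s_n\max_F\G(K\cap F),
\]
where $\G(\cdot)$ is the lattice point enumerator, $K\subset\R^n$ is a convex body and $F$ runs over all affine hyperplanes. For origin-symmetric bodies, Freyer and Henk placed this order between $\sqrt n$ and $n$. We show that it is $n$, with or without symmetry. More generally, for sections of any fixed codimension $k$ the best constant has order $n^k$.

\smallskip

The main step is the construction of origin-symmetric lattice polytopes that have only $n^{O(\log\log n)}$ lattice points, and at most a proportion $O(1/n)$ of them in any hyperplane.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a convex body we mean a non-empty compact convex subset of $\R^n$. The class of convex bodies is denoted by $\K^n$, and $\K^n_o$ is the subclass of those with $K=-K$. We write $\vol(\cdot)$ for the Lebesgue measure ($\vol_k(\cdot)$ in dimension $k$), $|\cdot|$ for the cardinality and $A+B$ for the Minkowski sum of two sets. The \emph{lattice point enumerator} is $\G(M)=|M\cap\Z^n|$, and a \emph{plane} is an affine subspace. The letters $c,C$ stand for positive absolute constants, and $c_k,C_k$ for positive constants depending only on $k$.

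The \emph{slicing problem}, which goes back to Bourgain \cite{Bo}, asks whether every convex body of volume one has a hyperplane section whose volume exceeds an absolute constant. It was solved by Klartag and Lehec \cite{KLe}, building on work of Guan \cite{Gu}.

\begin{thm}[The slicing theorem]\label{t:slicing}
Let $K\in\K^n$ have interior points, and let $\Sigma$ be the covariance matrix of the uniform distribution on $K$. Then $(\det\Sigma)^{1/(2n)}\leq C\vol(K)^{1/n}$. Consequently,
\begin{equation}\label{e:slicing_vol}
\vol(K)^{(n-1)/n}\leq C\max_F\vol_{n-1}(K\cap F),
\end{equation}
where $F$ runs over all hyperplanes.
\end{thm}

Many volume inequalities now have counterparts for finite sets or for $\G(\cdot)$. This is the case for the Brunn-Minkowski inequality \cite{GG,IYZ}, for Meyer's inequality \cite{FH1,GGZ}, and for the inequalities of Rogers-Shephard and Berwald \cite{ALY}. The counterpart of \eqref{e:slicing_vol} was studied by Freyer and Henk \cite{FH1,FH2}. For $k\in\{1,\dots,n-1\}$ and $K\in\K^n$ with $\G(K)>0$, let
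\[
\s_k(K)=\frac{\G(K)^{(n-k)/n}}{\max_F\G(K\cap F)},
\]
the maximum being taken over all $(n-k)$-dimensional planes $F$. The best constants in the corresponding discrete slicing inequalities are
\[
\s(n,k)=\sup_{K\in\K^n}\s_k(K)\quad\text{ and }\quad\s_o(n,k)=\sup_{K\in\K^n_o}\s_k(K).
\]
They do not change if $K$ is required to have interior points, since a slight enlargement of $K$ has the same lattice points. For lines, Rabinowitz \cite{Ra} proved that $\s(n,n-1)=1$. The following result collects \cite[Theorems~1.4 and~1.5]{FH1} and \cite[Theorem~3.1]{FH2}.

\begin{thm}\label{t:FH}
Let $n\geq2$ and $k\in\{1,\dots,n-1\}$. Then
\begin{equation}\label{e:FH}
c\sqrt n\leq\s_o(n,1)\leq Cn\quad\text{ and }\quad\s(n,k)\leq\bigl(C\omega(n)\bigr)^k.
\end{equation}
\end{thm}

Here $\omega(n)$ is the \emph{flatness constant}, i.e., the supremum of the lattice widths of the convex bodies in $\R^n$ without interior lattice points. One has $\omega(n)\geq n$, and the estimate used in \cite{FH2} is $\omega(n)\leq Cn(\log n)^3$, due to Reis and Rothvoss \cite{RR} (see also \cite{LRR} for recent related work).

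Theorem~\ref{t:FH} leaves the order of $\s_o(n,1)$ and $\s(n,1)$ open. There is a good reason to expect $\sqrt n$: by Theorem~\ref{t:slicing}, all sufficiently large dilates of a given body satisfy the discrete inequality with constant $C\sqrt n$ (see Proposition~\ref{p:dilates}). Our main result shows that the true order is nevertheless $n$, and it covers every fixed codimension.

\begin{theorem}\label{t:main}
Let $n\geq2$ and $k\in\{1,\dots,n-1\}$. Then
\begin{equation}\label{e:main}
c_k\,n^k\leq\s_o(n,k)\leq\s(n,k)\leq(Cn)^k.
\end{equation}
In particular, both $\s_o(n,1)$ and $\s(n,1)$ have order $n$.
\end{theorem}

The essential novelty is the lower bound. It comes from polytopes with very few lattice points, which are well spread in all directions at once.

\begin{theorem}\label{t:polytope}
Let $k\in\N$, and let $n$ be sufficiently large in terms of $k$. Then there is an origin-symmetric polytope $P\subset\R^n$ with integer vertices such that $\G(P)\leq n^{C_k\log\log n}$ and
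\begin{equation}\label{e:polytope}
\G(P\cap F)\leq\frac{C_k}{n^k}\,\G(P)
\end{equation}
for every $(n-k)$-dimensional plane $F$.
\end{theorem}

The upper bound in \eqref{e:main} is what \eqref{e:FH} gives when $\omega(n)$ is replaced by its lower bound $n$. We obtain it without any estimate for $\omega(n)$, and for arbitrary weights on the lattice points.

\begin{theorem}\label{t:upper}
Let $n\geq2$, let $K\in\K^n$ with $\G(K)>0$, and let $\nu$ be a probability measure on $K\cap\Z^n$. Then there are $y\in\Z^n\setminus\{0\}$ and $b\in\Z$ such that
\begin{equation}\label{e:upper}
\nu\bigl(\{x:\esc{x,y}=b\}\bigr)\geq\frac{1}{Cn\,\G(K)^{1/n}}.
\end{equation}
\end{theorem}

\begin{remark}
A different question, due to Koldobsky and studied in \cite{AHZ,FH2,Re2}, concerns the inequality $\G(K)\leq d_n\vol(K)^{1/n}\max_{F\ni0}\G(K\cap F)$. There a lower bound of order $n$ is given by the cross-polytope $\conv\{\pm\mathrm e_1,\dots,\pm\mathrm e_n\}$, because its volume is small \cite{AHZ}. That example gives nothing here: it has $2n+1$ lattice points, and $2n-1$ of them lie in one hyperplane.
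\end{remark}

The difficulty in Theorem~\ref{t:polytope} is to keep control of \emph{all} the lattice points of $P$. For this we start from the device by which Alonso-Guti\'errez, Lucas and Yepes Nicol\'as \cite[Section~3]{ALY} transfer Rogers-Shephard type inequalities from the volume to $\G(\cdot)$. One thickens each lattice point by a fundamental cell, so that
\begin{equation}\label{e:thickening}
\G(M)\leq\vol\left(M+\left(-\frac12,\frac12\right)^n\right),
\end{equation}
and then applies a continuous estimate to the thickened set. The right-hand side of \eqref{e:thickening} is at least $1$ for non-empty $M$, so this inequality alone never excludes a lattice point. However, if a lattice vector is multiplied by a coefficient in $[-1/2,1/2]$, its cell is contracted along with it, and the volume of the cell drops to at most $2^{-n}$. A weighted form of \eqref{e:thickening} then shows that fractional combinations of random lattice vectors are exponentially unlikely to come near a non-zero lattice point.

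Our polytope is a Minkowski sum of random polytopes of Gluskin type \cite{Gl} at several scales. This scheme is taken from the work of Klartag and Koldobsky \cite{KK} and of Klartag and Livshyts \cite{KLi} on slicing for measures with a density. In their setting the measure can be chosen freely inside the body, whereas here it is dictated by the lattice. The Gaussian and Fourier tools go back to Banaszczyk \cite{Ba}, and discrete Gaussians were applied to lattice slicing by Regev \cite{Re2}. Averaging arguments for wide lattice polytopes with few lattice points appear in Kantor's work on empty simplices \cite{Ka}.

\smallskip

Section~\ref{s:upper} contains the proof of Theorem~\ref{t:upper} and the comparison with the continuous inequality. In Section~\ref{s:gauss} we establish the Gaussian estimates, including the weighted thickening inequality. They are used in Section~\ref{s:polytope} to prove Theorems~\ref{t:polytope} and~\ref{t:main}.

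\section{Discrete slicing inequalities for arbitrary convex bodies}\label{s:upper}

From now on $\esc{\cdot,\cdot}$ and $\|\cdot\|$ are the Euclidean inner product and norm, $B_n$ is the closed unit ball, and $[x,x']$ is the segment with endpoints $x,x'$. For the standard facts from the geometry of numbers that we use, see \cite{Gr}.

We need the following case of the theorem of Vapnik and Chervonenkis \cite{VC}. It follows from their uniform deviation inequality because half-spaces in $\R^n$ have VC-dimension $n+1$ (see~\cite[Chapters~12 and~13]{DGL}).

\begin{thm}\label{t:VC}
There is an absolute constant $C_0\in\N$ with the following property. For every finitely supported probability measure $\mu$ on $\R^n$ there are $N=C_0n$ points $u_1,\dots,u_N$ of its support, not necessarily distinct, such that
\[
\mu(E)-\frac18\leq\frac1N\bigl|\{j:\,u_j\in E\}\bigr|\leq\mu(E)+\frac18
\]
for every closed half-space $E$.
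\end{thm}

The next lemma takes the place of the flatness theorem.

\begin{lemma}\label{l:zonotope}
Let $d_1,\dots,d_N\in\R^n$. Assume that, for every $y\in\Z^n\setminus\{0\}$, at least $N/2$ of the numbers $\esc{d_j,y}$ have absolute value at least $4$. Then the zonotope $Z=[0,d_1]+\dots+[0,d_N]$ satisfies $Z+\Z^n=\R^n$.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_N$ be independent, each distributed as the average of two independent uniform variables on $[0,1]$. Let $\mu$ be the law of $\sum_jU_jd_j$ on the torus $\R^n/\Z^n$. Its Fourier coefficients satisfy
\[
|\widehat\mu(y)|=\prod_{j=1}^N\left(\frac{\sin\bigl(\pi\esc{d_j,y}/2\bigr)}{\pi\esc{d_j,y}/2}\right)^2,\quad y\in\Z^n.
\]
Define $a(y)\in\Z^N$ by the conditions $4a_j(y)-2\leq\esc{d_j,y}<4a_j(y)+2$. If $a(y)=a(y')$, then $\bigl|\esc{d_j,y-y'}\bigr|<4$ for all $j$, and hence $y=y'$. Moreover, for $y\neq0$ the vector $a(y)$ has at least $N/2$ non-zero entries.

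The $j$-th factor above is always at most $1$, and it is at most $\pi^{-2}\bigl(2|a_j(y)|-1\bigr)^{-2}$ when $a_j(y)\neq0$. Since $\sum_{a\in\Z\setminus\{0\}}\pi^{-2}(2|a|-1)^{-2}=1/4$, grouping the vectors $a(y)$ according to their support $J\subset\{1,\dots,N\}$ gives
\[
\sum_{y\neq0}|\widehat\mu(y)|\leq\sum_{|J|\geq N/2}4^{-|J|}<2^N4^{-N/2}=1.
\]
Thus $\mu$ has a continuous and strictly positive density. As $\mu$ is supported on the image of $Z$, which is compact, this image is the whole torus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $N=C_0n$ and $q=\lfloor\G(K)^{1/n}\rfloor+1$, so that $q^n>\G(K)$ and $q\leq2\G(K)^{1/n}$. Suppose that
\begin{equation}\label{e:small_atoms}
\nu\bigl(\{x:\esc{x,y}=b\}\bigr)\leq\frac1{32Nq}\quad\text{ for all }y\in\Z^n\setminus\{0\}\text{ and }b\in\Z.
\end{equation}
Let $X,X'$ be independent with law $\nu$. For $y\in\Z^n\setminus\{0\}$, the variable $\esc{X'-X,y}$ takes integer values, each with probability at most $1/(32Nq)$. Hence
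\[
\P\Bigl(\bigl|\esc{X'-X,y}\bigr|\geq4Nq\Bigr)\geq\frac34.
\]
This event says that $X'-X$ lies in one of two disjoint closed half-spaces. So Theorem~\ref{t:VC}, applied to the law of $X'-X$, provides points $x_j,x_j'\in K$, $j=1,\dots,N$, such that the vectors $d_j=(x_j'-x_j)/(Nq)$ satisfy the assumption of Lemma~\ref{l:zonotope}. By convexity,
\[
K\supset\frac1N\sum_{j=1}^N[x_j,x_j']=\frac1N\sum_{j=1}^Nx_j+q\sum_{j=1}^N[0,d_j],
\]
and therefore $K+q\Z^n=\R^n$. Then $K$ meets each of the $q^n$ cosets of $q\Z^n$ in $\Z^n$, which contradicts $q^n>\G(K)$. Hence \eqref{e:small_atoms} fails, and \eqref{e:upper} holds with $C=64C_0$.
\end{proof}

\begin{corollary}\label{c:upper}
Let $n\geq2$ and $k\in\{1,\dots,n-1\}$. Then $\s(n,k)\leq(Cn)^k$.
\end{corollary}

\begin{proof}
Theorem~\ref{t:upper} for the uniform measure gives a hyperplane $F_1$ such that $\G(K\cap F_1)\geq(Cn)^{-1}\G(K)^{(n-1)/n}$, and $F_1\cap\Z^n$ is an affine lattice of rank $n-1$. Identifying it with $\Z^{n-1}$ and repeating the argument, we get planes $F_1\supset\dots\supset F_k$ with $\dim F_i=n-i$ and
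\[
\G(K\cap F_{i+1})\geq(Cn)^{-1}\G(K\cap F_i)^{(n-i-1)/(n-i)}.
\]
By induction, $\G(K\cap F_i)\geq(Cn)^{-i}\G(K)^{(n-i)/n}$ for $i=1,\dots,k$.
\end{proof}

\subsection{From the continuous version to large dilates}

Recall that $\G(tK)/t^n\to\vol(K)$ as $t\to\infty$ whenever $K\in\K^n$ has interior points. Together with the slicing theorem, this shows that the lower bound in \eqref{e:FH} cannot be improved by dilating a fixed body.

\begin{proposition}\label{p:dilates}
Let $K\in\K^n$ have interior points. Then
\[
\limsup_{t\to\infty}\s_1(tK)\leq C\sqrt n.
\]
\end{proposition}

\begin{proof}
Let $x_0$ and $\Sigma$ be the centroid and the covariance matrix of $K$, and set $\sigma=\sqrt n(\det\Sigma)^{1/(2n)}$. Since $\vol(\sqrt nB_n)\geq2^n$, Minkowski's first theorem yields $y\in\Z^n\setminus\{0\}$ with $\esc{\Sigma y,y}\leq\sigma^2$. By Chebyshev's inequality, the body $K'=\bigl\{x\in K:|\esc{x-x_0,y}|\leq2\sigma\bigr\}$ has volume at least $3\vol(K)/4$. The lattice points of $tK'$ lie in at most $4t\sigma+1$ hyperplanes, and so
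\[
\limsup_{t\to\infty}\s_1(tK)\leq\lim_{t\to\infty}\frac{(4t\sigma+1)\,\G(tK)^{(n-1)/n}}{\G(tK')}\leq\frac{16\,\sigma}{3\vol(K)^{1/n}}.
\]
Now apply Theorem~\ref{t:slicing}.
\end{proof}

\section{Gaussian estimates on a self-dual lattice}\label{s:gauss}

In the rest of the paper $k$ is fixed and $n$ is sufficiently large in terms of $k$. Our problem is invariant under linear isomorphisms, so we may replace $\Z^n$ by any lattice of rank $n$. We write $L^*$ for the dual of a lattice $L$, taken inside $\lin L$. The following is a consequence of the Conway-Thompson theorem \cite[Chapter~II, Theorem~9.5]{MH}, which gives self-dual lattices with squared minimum at least $(1+o(1))\,n/(2\pi e)$.

\begin{thm}\label{t:CT}
For all large $n$ there is a lattice $\Lambda\subset\R^n$ of rank $n$ such that $\Lambda^*=\Lambda$ and $\|x\|\geq\sqrt n/5$ for every $x\in\Lambda\setminus\{0\}$.
\end{thm}

We fix such a lattice, for which $\det\Lambda=1$, and we set
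\[
\lambda=\frac{\sqrt n}{5}\quad\text{ and }\quad r=\frac{\sqrt n}{1000}.
\]
By comparing volumes, a ball of radius $R$ contains at most $(1+2R/\lambda)^n$ points of $\Lambda$. The Voronoi cell $V$ of $\Lambda$ is an origin-symmetric convex body of volume $1$, and
\begin{equation}\label{e:voronoi}
\frac\lambda2B_n\subset V\subset\frac52\sqrt n\,B_n.
\end{equation}
The second inclusion follows from the transference theorem \cite[Theorem~2.2]{Ba}: the covering radius of a lattice times the minimum of its dual is at most $n/2$.

For $s>0$ let $\rho_s(x)=e^{-\pi\|x\|^2/s^2}$, and let $\rho_s(E)=\sum_{x\in E}\rho_s(x)$ for countable $E$. By Poisson's summation formula, every lattice $L\subset\R^n$ of rank $l$ and every $x\in\R^n$ satisfy
\begin{equation}\label{e:poisson}
\rho_s(L+x)\leq\rho_s(L)=\frac{s^l}{\det L}\,\rho_{1/s}(L^*)
\end{equation}
(see~\cite{Ba} or \cite[Section~2]{Re2}). In particular, $\rho_s(\Lambda)=s^n\rho_{1/s}(\Lambda)\geq s^n$. We call a random vector $v$ \emph{$\Lambda$-Gaussian with parameter $s$} if $\P(v=x)=\rho_s(x)/\rho_s(\Lambda)$ for all $x\in\Lambda$. We write $g_s$ for a continuous Gaussian vector with density $s^{-n}\rho_s$.

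The first lemma collects some standard estimates with the constants that we need.

\begin{lemma}\label{l:basic}
Let $x\in\R^n$.
\begin{enumerate}
\item If $0<t\leq1/20$, then $\rho_t\bigl(\{z\in\Lambda+x:\|z\|\geq\lambda/4\}\bigr)\leq10^{-n}$. In particular, $\rho_t(\Lambda)\leq1+10^{-n}$.
\item Let $v_1,\dots,v_d$ be independent $\Lambda$-Gaussian vectors with parameters $s_1,\dots,s_d$, let $\theta\in\R^d$ and let $\sigma^2=\sum_i\theta_i^2s_i^2$. Then
\[
\P\Bigl(\Bigl\|\sum_i\theta_iv_i\Bigr\|>\sigma\sqrt n\Bigr)\leq3^{-n}.
\]
\item Let $M\in\K^n$. Then $\P(g_\sigma+x\in\Lambda+M)$ is at most $2\vol(M)$ if $\sigma\geq20$, and at most $2\cdot20^n\vol(M)$ if $\sigma\geq1/20$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $i\geq1$, at most $(2i)^n$ points $z\in\Lambda+x$ satisfy $i\lambda/4\leq\|z\|<(i+1)\lambda/4$, and each has $\rho_t(z)\leq e^{-\pi i^2n}$. The claim follows from $\sum_{i\geq1}2ie^{-\pi i^2}<1/10$.

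(2) We may assume $\sigma>0$. Let $w=\sum_i\theta_iv_i$. By \eqref{e:poisson}, for every $u\in\R^n$,
\[
\E e^{2\pi\esc{v_i,u}}=e^{\pi s_i^2\|u\|^2}\,\frac{\rho_{s_i}(\Lambda-s_i^2u)}{\rho_{s_i}(\Lambda)}\leq e^{\pi s_i^2\|u\|^2}.
\]
Hence $\E e^{2\pi\esc{w,u}}\leq e^{\pi\sigma^2\|u\|^2}$. Integrating against $e^{-2\pi\sigma^2\|u\|^2}\,\dlat u$, we get $\E e^{\pi\|w\|^2/(2\sigma^2)}\leq2^{n/2}$. Now use Markov's inequality and $\sqrt2\,e^{-\pi/2}<1/3$.

(3) By \eqref{e:poisson}, the probability is at most
\[
\int_M\sigma^{-n}\rho_\sigma(\Lambda+u-x)\,\dlat u\leq\vol(M)\,\rho_{1/\sigma}(\Lambda).
\]
If $\sigma\geq20$, the last factor is at most $2$ by (1). If $\sigma\geq1/20$, it is at most $\rho_{20}(\Lambda)=20^n\rho_{1/20}(\Lambda)\leq2\cdot20^n$.
\end{proof}

\subsection{Thickening}

The first part of the next lemma is the weighted form of \eqref{e:thickening}. In the second part the cell is replaced by a Gaussian vector, a step familiar from lattice cryptography (cf.~\cite[Claim~3.9]{Re1}).

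\begin{lemma}\label{l:thickening}
Let $v$ be $\Lambda$-Gaussian with parameter $s\geq30$.
\begin{enumerate}
\item For every $E\subset\Lambda$,
\[
\P(v\in E)\leq e^{20n/s^2}\,\P(g_s\in E+V).
\]
\item Let $w$ be a copy of $g_{30}$ independent of $v$, and let $S^2=s^2+900$. Then the density of $v+w$ is at most $1+10^{-n}$ times the density of $g_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\rho_s(x+u)+\rho_s(x-u)\geq2\rho_s(x)\rho_s(u)$ for all $x,u\in\R^n$. Since $V=-V$ and $\vol(V)=1$, we obtain from \eqref{e:voronoi} that
\[
\int_{x+V}\rho_s(u)\,\dlat u\geq\rho_s(x)\int_V\rho_s(u)\,\dlat u\geq e^{-20n/s^2}\rho_s(x).
\]
The cells $x+V$, $x\in E$, do not overlap. Sum over them and use $\rho_s(\Lambda)\geq s^n$.

(2) Let $t=30s/S$, so that $t\geq20$. Completing the square gives $\rho_s(z)\rho_{30}(x-z)=\rho_S(x)\rho_t(z-s^2S^{-2}x)$. Thus, by \eqref{e:poisson}, the density of $v+w$ at $x$ is
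\[
\frac{\rho_S(x)\,\rho_t(\Lambda-s^2S^{-2}x)}{30^n\rho_s(\Lambda)}\leq\frac{\rho_S(x)\,t^n\rho_{1/t}(\Lambda)}{30^ns^n}=S^{-n}\rho_S(x)\,\rho_{1/t}(\Lambda),
\]
and Lemma~\ref{l:basic}\,(1) applies.
\end{proof}

\begin{proposition}\label{p:fractional}
Let $d\leq2n^{k+2}$, and let $v_1,\dots,v_d$ be independent $\Lambda$-Gaussian vectors with parameters $s_i\geq n^{2/5}$. If $\theta\in[-1/2,1/2]^d$ and $\sum_i|\theta_i|\leq\log n$, then
\begin{equation}\label{e:fractional}
\P\left(\sum_{i=1}^d\theta_iv_i\in\bigl(\Lambda\setminus\{0\}\bigr)+rB_n\right)\leq\left(\frac23\right)^n.
\end{equation}
\end{proposition}

\begin{proof}
Write $W=\sum_i\theta_iv_i$ and $\sigma^2=\sum_i\theta_i^2s_i^2$. If $\sigma\leq1/10$, the event in \eqref{e:fractional} implies $\|W\|\geq\lambda-r>\sigma\sqrt n$, and Lemma~\ref{l:basic}\,(2) gives the result. So let $\sigma>1/10$. We bound the larger probability $\P(W\in\Lambda+rB_n)$ in two cases.

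\smallskip

Assume first that $|\theta_i|\geq n^{-1/5}$ for some $i$. We condition on the vectors other than $v_i$, so that $W=\theta_iv_i+x$ with $x$ fixed, and we consider
\[
E=\{z\in\Lambda:\,\theta_iz+x\in\Lambda+rB_n\}.
\]
Since $|\theta_i|\leq1/2$, and $rB_n\subset(1/100)V$ by \eqref{e:voronoi}, we have
\[
\theta_i(E+V)+x\subset\Lambda+rB_n+\theta_iV\subset\Lambda+\frac{51}{100}V.
\]
The vector $\theta_ig_{s_i}$ is distributed as $g_\tau$ with $\tau=|\theta_i|s_i\geq n^{1/5}\geq20$. Hence Lemmas~\ref{l:thickening}\,(1) and~\ref{l:basic}\,(3) yield
\[
\P(v_i\in E)\leq e^{20n^{1/5}}\,\P\left(g_\tau+x\in\Lambda+\frac{51}{100}V\right)\leq2e^{20n^{1/5}}\left(\frac{51}{100}\right)^n\leq\left(\frac23\right)^n.
\]

Assume now that $|\theta_i|<n^{-1/5}$ for all $i$. Then $\|\theta\|^2\leq n^{-1/5}\log n$. Let $w_1,\dots,w_d$ be independent copies of $g_{30}$, independent of the $v_i$, and let $W'=\sum_i\theta_iw_i$. Since $\E\|W'\|^2=900\,n\|\theta\|^2/(2\pi)\leq r^2/2$, we have $\P(\|W'\|\leq r)\geq1/2$. So, by independence,
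\[
\P(W\in\Lambda+rB_n)\leq2\,\P(W+W'\in\Lambda+2rB_n).
\]
By Lemma~\ref{l:thickening}\,(2), the joint density of the vectors $v_i+w_i$ is at most $(1+10^{-n})^d\leq2$ times that of independent continuous Gaussian vectors with parameters $(s_i^2+900)^{1/2}$. The combination of the latter with coefficients $\theta_i$ is distributed as $g_\tau$ for some $\tau\geq\sigma>1/10$. As $2rB_n\subset(1/50)V$, Lemma~\ref{l:basic}\,(3) gives
\[
\P(W\in\Lambda+rB_n)\leq4\,\P(g_\tau\in\Lambda+2rB_n)\leq8\left(\frac{20}{50}\right)^n\leq\left(\frac23\right)^n.\qedhere
\]
\end{proof}

\subsection{Lattice planes}

Let $\mathcal G$ be the family of all sublattices $\Gamma\subset\Lambda$ of rank $k$ with $\Gamma=\Lambda\cap\lin\Gamma$. For $\Gamma\in\mathcal G$ we write $\Gamma^\perp$ for the orthogonal complement of $\lin\Gamma$, and we put
\[
\delta(\Gamma)=n^{-k/2}\det\Gamma.
\]
Since $\Lambda$ is self-dual, the points of $\Lambda$ in any $(n-k)$-dimensional plane are contained in a translate of $\Gamma^\perp$ for some $\Gamma\in\mathcal G$. Moreover, $\Lambda\cap\Gamma^\perp$ is a lattice of rank $n-k$ and determinant $\det\Gamma$, whose dual is the orthogonal projection of $\Lambda$ onto $\Gamma^\perp$ (see~\cite[Section~1.3]{Ma}).

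Let $b_k=2^k/\vol_k(B_k)\geq1$ and $\gamma_k=16^kb_k$. By Minkowski's second theorem, each $\Gamma\in\mathcal G$ contains linearly independent vectors $y_1,\dots,y_k$ such that
\begin{equation}\label{e:minkowski}
\|y_1\|\cdots\|y_k\|\leq b_k\det\Gamma.
\end{equation}

\begin{lemma}\label{l:counting}
We have $\sum_{\Gamma\in\mathcal G}\delta(\Gamma)^{-2n}\leq\gamma_k^{2n}$. In particular, $\delta(\Gamma)\geq1/\gamma_k$ for all $\Gamma\in\mathcal G$.
\end{lemma}

\begin{proof}
For $i\geq1$, at most $(5i)^n$ vectors $y\in\Lambda$ satisfy $i\lambda\leq\|y\|<(i+1)\lambda$. Hence
\[
\sum_{y\in\Lambda\setminus\{0\}}\left(\frac{\sqrt n}{\|y\|}\right)^{2n}\leq\sum_{i\geq1}(5i)^n\left(\frac5i\right)^{2n}\leq2\cdot125^n\leq16^{2n}.
\]
The vectors in \eqref{e:minkowski} determine $\Gamma$, and $\delta(\Gamma)^{-1}\leq b_k\prod_i\bigl(\sqrt n/\|y_i\|\bigr)$. The result follows by summing over all $k$-tuples of non-zero vectors of $\Lambda$.
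\end{proof}

\begin{lemma}\label{l:planes}
Let $v$ be $\Lambda$-Gaussian with parameter $s\geq n^{2/5}$, let $\Gamma\in\mathcal G$ and let $F$ be a translate of $\Gamma^\perp$. Then
\begin{equation}\label{e:planes}
\P(v\in F)\leq\frac{2}{(s\sqrt n)^k\min\bigl\{\delta(\Gamma),n^{1/4}\bigr\}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be the orthogonal projection of $\Lambda$ onto $\Gamma^\perp$. The set $\Lambda\cap F$ is either empty or a translate of $\Lambda\cap\Gamma^\perp$. So, by \eqref{e:poisson},
\begin{equation}\label{e:planes_1}
\P(v\in F)\leq\frac{\rho_s(\Lambda\cap\Gamma^\perp)}{s^n}=\frac{\rho_{1/s}(L)}{(s\sqrt n)^k\,\delta(\Gamma)}.
\end{equation}

We first estimate $\rho_t(L)$ for $t=1/20$. The function $f(x)=\rho_t(\Lambda+x)$ on $\lin\Gamma$ is $\Gamma$-periodic. The fibres of the projection $\Lambda\to L$ are the cosets of $\Gamma$, and thus the integral of $f$ over a fundamental domain of $\Gamma$ equals $t^k\rho_t(L)$.

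Let $B\subset\lin\Gamma$ be any $k$-dimensional ball of radius $\lambda/4$, so that $\vol_k(B)=n^{k/2}/(10^kb_k)$. There is at most one $z\in\Lambda$ for which $\|z+x\|<\lambda/4$ holds at some $x\in B$, because two such points would be at distance less than $\lambda$. This point contributes at most $t^k$ to the integral of $f$ over $B$. So Lemma~\ref{l:basic}\,(1) gives
\[
\int_Bf(x)\,\dlat x\leq t^k+10^{-n}\vol_k(B)\leq2t^k.
\]
Averaging over the centre of $B$ in a fundamental domain of $\Gamma$, we get $\vol_k(B)\,t^k\rho_t(L)/\det\Gamma\leq2t^k$. That is,
\begin{equation}\label{e:planes_2}
\rho_{1/20}(L)\leq2\cdot10^kb_k\,\delta(\Gamma).
\end{equation}

Next, let $a=\lfloor s/20\rfloor\geq s/40$. Every non-negative decreasing function $h$ satisfies $\sum_{i\geq1}h(i/a)\geq a\sum_{i\geq1}h(i)$. The set $L\setminus\{0\}$ is the disjoint union of the sets $\{x,2x,3x,\dots\}$ with $x$ primitive in $L$. Applying the last inequality to each of them, we obtain
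\[
a\bigl(\rho_{1/s}(L)-1\bigr)\leq\rho_{a/s}(L)-1\leq\rho_{1/20}(L).
\]
Together with \eqref{e:planes_1} and \eqref{e:planes_2}, this yields
\[
\P(v\in F)\leq\frac1{(s\sqrt n)^k}\left(\frac1{\delta(\Gamma)}+\frac{80\cdot10^kb_k}{s}\right).
\]
The last fraction is at most $n^{-1/4}$ for large $n$, and \eqref{e:planes} follows.
\end{proof}

\section{Lattice polytopes with small sections}\label{s:polytope}

We now describe the construction. Choose $\kappa\in(0,1)$, depending only on $k$, so small that
\begin{equation}\label{e:kappa}
2\kappa\sum_{j\geq1}2^{-j}\log\frac{2^{k+j+4}e}{\kappa}\leq\frac1{10},
\end{equation}
and let $\varepsilon=\sqrt\kappa/3000$. Let $m$ be the least integer with $2^m\geq(\log n)^2$, and set
\[
N_1=\dots=N_{m-1}=2^{k+2}n,\qquad N_m=n^{k+2},\qquad s_j=\varepsilon2^{-j}\sqrt n\quad(1\leq j\leq m).
\]
For large $n$ we have $m\leq\log n$, all the $s_j$ are at least $n^{2/5}$, and $d=N_1+\dots+N_m\leq2n^{k+2}$.

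Let $v_{j,i}$, for $1\leq j\leq m$ and $1\leq i\leq N_j$, be independent, with $v_{j,i}$ $\Lambda$-Gaussian with parameter $s_j$. Let $T_j$ be the matrix with columns $v_{j,1},\dots,v_{j,N_j}$, and let $T=(T_1,\dots,T_m):\R^d\longrightarrow\R^n$. Finally, let $Q_j=\conv\{\pm\mathrm e_1,\dots,\pm\mathrm e_{N_j}\}\subset\R^{N_j}$ be the standard cross-polytope, and $Q=Q_1\times\dots\times Q_m$. Our polytope is
\[
P=TQ=\sum_{j=1}^m\conv\{\pm v_{j,1},\dots,\pm v_{j,N_j}\}.
\]
It is origin-symmetric and its vertices belong to $\Lambda$. Note also that
\begin{equation}\label{e:number}
|Q\cap\Z^d|=\prod_{j=1}^m(2N_j+1)\leq n^{C_k\log\log n}.
\end{equation}
The last factor $Q_m$ has enough vertices to handle all planes, up to a polylogarithmic loss. Each of the other factors reduces that loss by $2^k$.

We say that an event is \emph{likely} if its probability tends to $1$ as $n\to\infty$. The first step is to identify the lattice points of $P$. The net used below is the usual one for the cross-polytope (cf.~\cite{Sc}).

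\begin{proposition}\label{p:no_extra_points}
It is likely that $T$ maps $Q\cap\Z^d$ bijectively onto $P\cap\Lambda$.
\end{proposition}

\begin{proof}
Let $z\neq z'$ be points of $Q\cap\Z^d$. The equation $Tz=Tz'$ determines one of the columns of $T$ from the others. So it holds with probability at most $\max_j\rho_{s_j}(\Lambda)^{-1}\leq n^{-2n/5}$. By \eqref{e:number}, it is likely that $T$ is injective on $Q\cap\Z^d$.

For the surjectivity, let $q_j=\lceil\kappa2^{-j}n\rceil$, so that $q_j\leq2\kappa2^{-j}n\leq N_j$. Let $\mathcal N_j=Q_j\cap q_j^{-1}\Z^{N_j}$ and $\mathcal N=\mathcal N_1\times\dots\times\mathcal N_m$. Then
\[
|\mathcal N_j|\leq2^{q_j}\binom{N_j+q_j}{q_j}\leq\left(\frac{4eN_j}{q_j}\right)^{q_j}.
\]
By \eqref{e:kappa}, the factors with $j<m$ contribute at most $n/10$ to $\log|\mathcal N|$. The last factor contributes at most $2n(\log n)^{-2}\log(4en^{k+2})\leq n/10$. Therefore $|\mathcal N|\leq e^{n/5}$.

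We claim that the following two properties are likely:
\begin{enumerate}
\item[(a)] $T\theta'\notin\bigl(\Lambda\setminus\{0\}\bigr)+rB_n$ for all $\theta'\in\mathcal N\cap[-1/2,1/2]^d$;
\item[(b)] $\|T_j\xi\|\leq s_j\sqrt{n/q_j}$ for all $j$ and all $\xi\in Q_j\cap[-1/q_j,1/q_j]^{N_j}$.
\end{enumerate}
Indeed, the points of $Q$ have $\ell_1$-norm at most $m\leq\log n$. So, by Proposition~\ref{p:fractional}, (a) fails with probability at most $e^{n/5}(2/3)^n$, which tends to $0$. The polytope in (b) is the convex hull of the vectors with exactly $q_j$ non-zero entries, all equal to $\pm1/q_j$. These vectors belong to $\mathcal N_j$ and have Euclidean norm $q_j^{-1/2}$. Thus, by Lemma~\ref{l:basic}\,(2), (b) fails with probability at most $me^{n/5}3^{-n}$.

Assume that (a) and (b) hold, and let $\zeta\in Q$ satisfy $T\zeta\in\Lambda$. Define $z\in\Z^d$ by letting $z_l$ be the sign of $\zeta_l$ if $|\zeta_l|>1/2$, and $z_l=0$ otherwise. Each of the $m$ blocks of $z$ has at most one non-zero entry, so $z\in Q\cap\Z^d$. The difference $\theta=\zeta-z$ satisfies $|\theta_l|\leq\min\{1/2,|\zeta_l|\}$ for all $l$. Hence $\theta\in Q\cap[-1/2,1/2]^d$, and moreover $T\theta\in\Lambda$.

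For each $j$, round the entries of the $j$-th block of $\theta$ towards zero to multiples of $1/q_j$. This gives a point $\theta'\in\mathcal N\cap[-1/2,1/2]^d$, and (b) applies to every block of $\theta-\theta'$. Consequently,
\[
\|T\theta-T\theta'\|\leq\sum_{j=1}^ms_j\sqrt{\frac n{q_j}}\leq\frac{\varepsilon\sqrt n}{\sqrt\kappa}\sum_{j\geq1}2^{-j/2}\leq r.
\]
By (a), the lattice point $T\theta$ must be the origin. Therefore $T\zeta=Tz$, as required.
\end{proof}

For $j=1,\dots,m$, let $\nu_j$ be the image of the uniform probability measure on $\prod_{l=j}^m(Q_l\cap\Z^{N_l})$ under the map $(z_j,\dots,z_m)\mapsto T_jz_j+\dots+T_mz_m$. It is an even probability measure on $\Lambda$, and it depends only on $T_j,\dots,T_m$. For $\Gamma\in\mathcal G$ we write
\[
\alpha_j(\Gamma)=\max_{x\in\R^n}\nu_j(x+\Gamma^\perp).
\]
Since $\nu_{j+1}$ is even, for $j<m$ and every plane $F$ we have
\begin{equation}\label{e:recursion}
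\nu_j(F)=\frac1{2N_j+1}\left(\nu_{j+1}(F)+\sum_{i=1}^{N_j}\nu_{j+1}(F-v_{j,i})+\sum_{i=1}^{N_j}\nu_{j+1}(-F-v_{j,i})\right).
\end{equation}
In particular, $\alpha_j(\Gamma)\leq\alpha_{j+1}(\Gamma)$.

We use Chernoff's bound in the following form. If $\xi_1,\dots,\xi_N$ are independent, take values in $[0,1]$ and satisfy $\sum_i\E\xi_i\leq\mu$, then
\begin{equation}\label{e:chernoff}
\P(\xi_1+\dots+\xi_N\geq u)\leq\left(\frac{e\mu}{u}\right)^u\quad\text{ for all }u>0.
\end{equation}

\begin{proposition}\label{p:sections}
Let $\beta=16\gamma_k\varepsilon^{-k}$. It is likely that $\alpha_1(\Gamma)\leq2^k\beta\,n^{-k}$ for all $\Gamma\in\mathcal G$.
\end{proposition}

\begin{proof}
Set $M_j=\beta(2^j/n)^k$, so that the desired bound is $M_1$. By Lemma~\ref{l:planes}, a $\Lambda$-Gaussian vector with parameter $s_j$ lies in a given translate of $\Gamma^\perp$ with probability at most
\begin{equation}\label{e:pj}
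p_j(\Gamma):=\frac{2\,(2^j/n)^k}{\varepsilon^k\min\bigl\{\delta(\Gamma),n^{1/4}\bigr\}}=\frac{M_j}{8\gamma_k\min\bigl\{\delta(\Gamma),n^{1/4}\bigr\}}.
\end{equation}
We call $\Gamma$ \emph{short} if $\delta(\Gamma)\leq n^{1/4}$, and \emph{long} otherwise.

\smallskip

We begin with the last block. Let $p(F)=\P(v_{m,1}\in F)$ for deterministic planes $F$. We claim that it is likely that
\begin{equation}\label{e:last_block}
\bigl|\{i:\,v_{m,i}\in F\}\bigr|\leq6N_m\,p(F)+2n^{3/2}
\end{equation}
for all planes $F\neq\R^n$. Replacing $F$ by the affine hull of the points $v_{m,i}$ that it contains keeps the left-hand side and does not increase the right-hand side. So it suffices to consider the planes $F_I$ spanned by $\{v_{m,i}:i\in I\}$, where $1\leq|I|\leq n$.

Fix $I$ and condition on these vectors. Apply \eqref{e:chernoff} to the indicators of the events $v_{m,i}\in F_I$, $i\notin I$, with $u=6N_mp(F_I)+n^{3/2}$. It shows that \eqref{e:last_block} fails for $F_I$ with probability at most $(e/6)^u\leq2^{-n^{3/2}}$. There are at most $N_m^n=n^{(k+2)n}$ sets $I$, and the claim follows.

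Applying \eqref{e:last_block} to $F$ and $-F$, we obtain, for all $\Gamma\in\mathcal G$,
\[
\alpha_m(\Gamma)\leq6p_m(\Gamma)+3n^{-k-1/2}.
\]
If $\Gamma$ is long, the right-hand side is at most $C_k(\log n)^{2k}n^{-k-1/4}\leq M_1$. Since $\alpha_1(\Gamma)\leq\alpha_m(\Gamma)$, this settles the long sublattices. If $\Gamma$ is short, then $p_m(\Gamma)\leq M_m/8$ by \eqref{e:pj} and Lemma~\ref{l:counting}, and so
\begin{equation}\label{e:start}
\alpha_m(\Gamma)\leq M_m.
\end{equation}

\smallskip

Next we treat the remaining blocks. For short $\Gamma$, let $\mathcal F(\Gamma)$ be the family of the planes $x+\Gamma^\perp$ with $x\in\Lambda\cap nB_n$; it is invariant under $F\mapsto-F$. The vectors in \eqref{e:minkowski} have norm at least $\lambda$, and hence at most $5^{k-1}b_kn^{3/4}\leq n$. The plane $x+\Gamma^\perp$ is determined by the integers $\esc{x,y_1},\dots,\esc{x,y_k}$. Therefore
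\[
|\mathcal F(\Gamma)|\leq(2n^2+1)^k.
\]
For $j<m$, short $\Gamma$ and $F\in\mathcal F(\Gamma)$, let $\mathcal B(j,\Gamma,F)$ be the event that
\[
\alpha_{j+1}(\Gamma)\leq M_{j+1}\quad\text{ and }\quad\sum_{i=1}^{N_j}\nu_{j+1}(F-v_{j,i})\geq2nM_{j+1}.
\]
To bound its probability, fix $T_{j+1},\dots,T_m$ such that the first condition holds. Then the variables $\xi_i=\nu_{j+1}(F-v_{j,i})/M_{j+1}$ are independent and take values in $[0,1]$. Furthermore,
\[
\E\,\nu_{j+1}(F-v_{j,i})=\sum_{x\in\Lambda}\nu_{j+1}(\{x\})\,\P(v_{j,i}\in F-x)\leq p_j(\Gamma).
\]
So, by \eqref{e:pj} and $M_{j+1}=2^kM_j$,
\[
\sum_{i=1}^{N_j}\E\xi_i\leq\frac{2^{k+2}n\,p_j(\Gamma)}{M_{j+1}}=\frac{n}{2\gamma_k\delta(\Gamma)}.
\]
Now \eqref{e:chernoff} with $u=2n$ gives
\[
\P\bigl(\mathcal B(j,\Gamma,F)\bigr)\leq\left(\frac{e}{4\gamma_k\delta(\Gamma)}\right)^{2n}.
\]
By Lemma~\ref{l:counting}, the sum of these probabilities over all $j$, $\Gamma$ and $F$ is at most $m(2n^2+1)^k(e/4)^{2n}$, which tends to $0$. Hence it is likely that none of the events $\mathcal B(j,\Gamma,F)$ occurs. By Lemma~\ref{l:basic}\,(2), it is also likely that $\|v_{j,i}\|\leq s_j\sqrt n$ for all $j,i$. In that case every $\nu_j$ is supported in $\Lambda\cap nB_n$.

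\smallskip

Suppose that all these likely events hold, and let $\Gamma$ be short. We prove that $\alpha_j(\Gamma)\leq M_j$ by downward induction on $j$, the case $j=m$ being \eqref{e:start}. Let $j<m$ and assume that $\alpha_{j+1}(\Gamma)\leq M_{j+1}$. A translate $F$ of $\Gamma^\perp$ outside $\mathcal F(\Gamma)$ has $\nu_j(F)=0$. If $F\in\mathcal F(\Gamma)$, then neither $\mathcal B(j,\Gamma,F)$ nor $\mathcal B(j,\Gamma,-F)$ occurs, and \eqref{e:recursion} yields
\[
\nu_j(F)\leq\frac{4n+1}{2^{k+3}n+1}\,M_{j+1}\leq2^{-k}M_{j+1}=M_j.
\]
This completes the induction, and the case $j=1$ is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:polytope}]
For large $n$ we may fix $T$ so that the conclusions of Propositions~\ref{p:no_extra_points} and~\ref{p:sections} both hold. By the former, $\nu_1$ is the uniform probability measure on $P\cap\Lambda$, and $|P\cap\Lambda|$ is given by \eqref{e:number}. Let $F$ be an $(n-k)$-dimensional plane. Then $F\cap\Lambda$ lies in a translate of $\Gamma^\perp$ for some $\Gamma\in\mathcal G$, and so
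\[
\frac{|P\cap F\cap\Lambda|}{|P\cap\Lambda|}\leq\alpha_1(\Gamma)\leq\frac{2^k\beta}{n^k}.
\]
The image of $P$ under a linear isomorphism taking $\Lambda$ onto $\Z^n$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The upper bound is Corollary~\ref{c:upper}. If $n$ is large in terms of $k$, the polytope of Theorem~\ref{t:polytope} satisfies $\G(P)^{k/n}\leq2$. Hence, by \eqref{e:polytope},
\[
\s_o(n,k)\geq\s_k(P)\geq\frac{n^k}{C_k\,\G(P)^{k/n}}\geq\frac{n^k}{2C_k}.
\]
For the finitely many remaining values of $n$, it suffices to decrease $c_k$, because $\s_o(n,k)\geq\s_k\bigl([-1/2,1/2]^n\bigr)=1$.
\end{proof}

\begin{remark}
Theorem~\ref{t:polytope} shows that the factor $n$ in \eqref{e:upper} is optimal, even for the uniform measure. Since it controls all hyperplanes at once, it also raises from $c\sqrt n$ to $cn$ the lower bound for the constants in the two discrete reverse Meyer inequalities of \cite[Theorem~1.2]{FH1}. We have not determined the optimal dependence on $k$ in \eqref{e:main}. Some dependence is necessary in the lower bound, because $\s(n,n-1)=1$.
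\end{remark}

\end{document}
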